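# A short proof of the scaling limit of slim and fat trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kargin proved that a Galton–Watson tree conditioned to have $n$ vertices and $\alpha n+O(1)$ leaves converges, after rescaling, to the Brownian continuum random tree, and that its contour function converges to a Brownian excursion. We give a short proof of both statements that uses no earlier limit theorem or tail estimate for random trees. The main step is an elementary inequality, valid for every degree sequence, that controls the depths of all vertices at once.

## 1. Introduction

### The theorem

Trees are finite, rooted and ordered. The *degree* of a vertex $v$ is its number of children, and $|v|$ is its depth. Walk around a tree with $n$ vertices from left to right, starting at the root and crossing one edge per unit of time. The *contour function* $C(u)$ is the distance to the root at time $u\in[0,2n-2]$. We put $C=0$ on $[2n-2,2n]$.

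Let $\mathbf e$ be the standard Brownian excursion and $\mathcal T$ the real tree that it codes, Aldous's continuum random tree [3]. The arrow $\Rightarrow$ denotes convergence in distribution. For functions on $[0,1]$ we use the uniform norm.

Let $(w_j)_{j\ge0}$ be an offspring distribution with $w_0<1$, and let $\theta(t)=\sum_j w_jt^j$ have radius of convergence $\rho$. For $0<t<\rho$, the probability distribution
$$q_t(j)=\frac{w_jt^j}{\theta(t)-w_0}\quad(j\ge1)\qquad\text{has mean}\qquad \psi(t)=\frac{t\theta'(t)}{\theta(t)-w_0}$$
and variance $t\psi'(t)$. So $\psi$ is nondecreasing. Put $\nu=\lim_{t\uparrow\rho}\psi(t)$.

**Theorem 1** (Kargin [11, Theorems 1.1 and 1.2]). *Let $0<\alpha<1-1/\nu$, and define $t_*$ and $\sigma>0$ by*
$$\psi(t_*)=\frac1{1-\alpha},\qquad \sigma^2=\frac{t_*\theta''(t_*)}{\theta'(t_*)}.$$
*Let $T_n$ be a Galton–Watson tree with offspring distribution $w$, conditioned to have $n$ vertices and $k=\alpha n+O(1)$ leaves. As $n\to\infty$ along any sequence of pairs $(k,n)$ for which this event has positive probability,*
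$$\Big(\frac{C(2nt)}{\sqrt n}\Big)_{0\le t\le1}\Rightarrow\frac2\sigma\,\mathbf e,\tag{1}$$
*and $n^{-1/2}T_n\Rightarrow(2/\sigma)\mathcal T$ in the rooted Gromov–Hausdorff topology.*

In [11], $w$ is also assumed to have mean one and an exponential moment. We will not need these assumptions.

To see that $t_*$ is well defined, let $b=\min\{j\ge1:w_j>0\}$ and set $\psi(0)=b$, by continuity. Counting edges gives $b(n-k)\le n-1$, so $b\le1/(1-\alpha)<\nu$. Hence $q_t$ is not a point mass, $\psi$ is strictly increasing, and there is a unique solution $t_*\in[0,\rho)$. The value $t_*=0$, which is not considered in [11], can occur only if $b\ge2$. In that case $\sigma^2$ means its limiting value $b-1$. Our proof includes this case.

### Previous proofs

Labarbe and Marckert [13] treated geometric $w$. Kortchemski and Marzouk [12] proved convergence of the Łukasiewicz path of biconditioned trees, but not of their contour. I know of two routes to the whole of Theorem 1.

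**Kargin's proof** [11] first obtains convergence of the Łukasiewicz path. For this it uses moment and covariance asymptotics for the conditioned degrees, and a local limit theorem for truncated variables proved in an appendix. It then imports the ladder-variable estimates of Marckert and Mokkadem [15], which compare that path with the height process, and transfers them to the doubly conditioned walk. Three further probability estimates, one using moderate deviations, lead from the height process to the contour.

**The second route**, pointed out in [11], is to estimate the degrees and apply the theorem of Broutin and Marckert [6] on uniform trees with given degrees. That theorem then carries the difficulty. Its proof computes the law of the degrees along a branch, compares the height process and the Łukasiewicz path at a typical vertex, and proves tightness of the height process separately. For the metric statement alone, there is also the general line-breaking theory of Blanc-Renaudie [5], which again needs a separate tightness argument.

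### What is new

The contribution is a simpler proof. Its core is Lemma 3, an explicit inequality that holds for all vertices simultaneously and is proved by one count and one Chernoff bound. It lets us compare the contour directly with the Łukasiewicz path. We need no ladder variables, height process, moderate deviations, enumeration of forests, or separate tightness proof. We obtain the following criterion.

**Theorem 2.** *For each $n$ in a sequence tending to infinity, let $d_1,\dots,d_n$ be nonnegative integers with sum $n-1$, and put*
$$\Delta=\max_i d_i,\qquad s^2=\sum_i d_i(d_i-1).$$
*Let $C$ be the contour function of a uniform tree with this multiset of degrees. If $\Delta\log n=o(s)$, then*
$$\Big(\frac{s}{2n}\,C(2nt)\Big)_{0\le t\le 1}\Rightarrow\mathbf e.$$

When $s^2$ is of order $n$, the hypothesis on $\Delta$ is stronger than that of [6] by a factor $\log n$. On the other hand, Theorem 2 requires neither a limiting degree distribution nor that $s^2$ be of order $n$.

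To apply it to $T_n$, we only need Chebyshev's and Markov's inequalities for independent variables and the ordinary local limit theorem. So the covariance asymptotics and the appendix of [11] are not needed either.

Several ideas are borrowed.

- Comparing depths with the Łukasiewicz path is the strategy of [15] and [6]. A sketch of such a comparison also appears in the survey [2].
- Broutin and Marckert remark, without carrying it out, that a union bound over vertices would be possible under stronger hypotheses than theirs [6, §4.1].
- The link between ancestral lines and urn sampling appears in Marzouk's spinal decomposition [16] and in the Foata–Fuchs construction [1, 5]. Chernoff bounds for sampling without replacement go back to Hoeffding [9].
- Step 1 in Section 3 and the exponential tilting in Section 4 are standard; see [6, 11, 12].

## 2. Classical facts used

We quote five results. The proof in [11] also uses all of them except (B).

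**(A) Coding and the cycle lemma** [10, §15]. Consider sequences $(c_1,\dots,c_n)$ of nonnegative integers with sum $n-1$. The *walk* of such a sequence is $j\mapsto\sum_{i\le j}(c_i-1)$. Listing degrees in order of first visit by the contour is a bijection from trees with $n$ vertices to the sequences whose walk is nonnegative for $j<n$. The resulting walk, linearly interpolated, is the *Łukasiewicz path* $S$ of the tree. Exactly one of the $n$ cyclic shifts of any sequence codes a tree: the one starting just after the first minimum of its walk.

**(B) Maclaurin's inequality** [8, Theorem 52]. If $h$ terms are drawn uniformly without replacement from positive numbers $y_1,\dots,y_N$, their product has expectation at most $\big(\frac1N\sum_i y_i\big)^h$.

**(C) Bridges and excursions.** For each $n$, let $x_1,\dots,x_n$ be real numbers with $\sum x_i=0$ and $\sum x_i^2=1$, and suppose that $\max|x_i|\to0$. Put them in uniformly random order. Their partial sums, linearly interpolated and with time rescaled to $[0,1]$, converge in distribution to the Brownian bridge [4, Theorem 24.1]. The bridge almost surely attains its minimum at a unique time. Shifting its increments cyclically to start at that time gives $\mathbf e$ (Vervaat [17]).

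**(D) Gnedenko's local limit theorem** [7, §49]. We use only the following consequence, valid for any lattice span. Let $Z_m$ be a sum of $m$ independent copies of an integer random variable with finite positive variance. If $z_m=\mathbb EZ_m+O(1)$ and $\mathbb P(Z_m=z_m)>0$ along a sequence $m\to\infty$, then $\mathbb P(Z_m=z_m)\ge c/\sqrt m$ along it, for some $c>0$.

**(E) Coding of real trees** [14, Lemma 2.4]. The rooted Gromov–Hausdorff distance between the real trees coded by continuous excursions $f$ and $g$ is at most $2\|f-g\|_\infty$. A tree with edges of unit length is coded by its contour function.

## 3. Trees with given degrees

Fix $n\ge2$ and nonnegative integers $d_1,\dots,d_n$ with sum $N=n-1$. We work with *labelled* trees: the vertices are $1,\dots,n$, and vertex $i$ has $d_i$ ordered children. All trees with this multiset of degrees have the same number of labellings, so we may take a uniform labelled tree.

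By (A), exactly one rotation of each ordering of $1,\dots,n$ lists the vertices of a labelled tree in order of first visit. Hence **there are exactly $N!$ labelled trees**.

### All ancestral lines at once

Give vertex $i$ a row of $d_i$ *slots* to hold its children. The *value* of a slot is the number of slots to its right in that row. There are $N$ slots in all. Their values lie in $[0,\Delta]$ and have mean
$$\mu=\frac1N\sum_i\binom{d_i}2=\frac{s^2}{2N}.$$
The path from the root to a vertex $v$ passes through $|v|$ slots. Let $R(v)$ be the sum of their values. Thus $R(v)$ counts the children of strict ancestors of $v$ that lie to the right of this path.

**Lemma 3.** *Let $0<\varepsilon\le1$. With probability at least $1-2/n$, every vertex $v$ satisfies*
$$\big|R(v)-\mu|v|\big|\le\varepsilon\mu|v|+\frac{3\Delta\log n}{\varepsilon}.$$

*Proof.* The inequality is trivial at the root. Fix a label $v$, an integer $1\le h\le N$, and distinct slots $a_1,\dots,a_h$. Suppose that the path from the root to $v$ passes through exactly these slots, in this order. Then the root is the owner of $a_1$, each $a_i$ with $i<h$ holds the owner of $a_{i+1}$, and $a_h$ holds $v$. The tree is determined by how the other $N-h$ vertices fill the other $N-h$ slots. So this event has probability at most $(N-h)!/N!$.

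This bound is exactly the probability of obtaining $a_1,\dots,a_h$ in $h$ draws without replacement from the slots. Let $X_h$ be the total value of $h$ such draws. Summing over sequences of slots gives, for every $A\subset\mathbb R$,
$$\mathbb P\big(|v|=h,\ R(v)\in A\big)\le\mathbb P(X_h\in A).\tag{2}$$

Take $\lambda=\pm\varepsilon/\Delta$. Since $e^y\le1+y+y^2$ for $|y|\le1$, every slot value $r$ satisfies $e^{\lambda r}\le1+(\lambda+\varepsilon|\lambda|)r$. By (B),
$$\mathbb E\,e^{\lambda X_h}\le\big(1+(\lambda+\varepsilon|\lambda|)\mu\big)^h\le\exp\big(\lambda\mu h+|\lambda|\varepsilon\mu h\big).$$
Markov's inequality, applied with each sign of $\lambda$, gives for $x>0$
$$\mathbb P\big(|X_h-\mu h|>\varepsilon\mu h+x\big)\le2e^{-\varepsilon x/\Delta}.$$
For $x=3\Delta\varepsilon^{-1}\log n$, the right side is $2n^{-3}$. Apply (2) and sum over the fewer than $n^2$ pairs $(v,h)$. ∎

### Proof of Theorem 2

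The hypothesis implies that $s\to\infty$ and $\Delta/s\to0$.

**Step 1: the Łukasiewicz path.** Let $W$ be the linearly interpolated walk of $d_1,\dots,d_n$ taken in uniformly random order. The numbers $d_i-1+1/n$ have sum $0$, sum of squares $s^2+1-1/n\sim s^2$, and absolute values at most $\Delta$. So by (C), $W(n\,\cdot)/s$ converges in distribution to the Brownian bridge.

By (A), shifting the increments of $W$ cyclically at its first minimum gives a path with the law of $S$. This operation is continuous at every continuous function with a unique minimum point. Hence, by (C) again,
$$S(n\,\cdot)/s\Rightarrow\mathbf e.\tag{3}$$

**Step 2: a deterministic comparison.** Given $t\in[0,1]$, let $u=\min(\lfloor2nt\rfloor,2n-2)$, and let $v_t$ be the vertex occupied by the contour at time $u$. By then the contour has made $(u+|v_t|)/2$ steps away from the root, each to a new vertex. So it has visited
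$$J_t=1+\frac{u+|v_t|}2$$
vertices. Writing $H=\max C$ for the height of the tree, we have
$$\big|C(2nt)-|v_t|\big|\le1,\qquad 0\le J_t-nt\le1+H/2.\tag{4}$$

By the definition of $S$, the number $S(J_t)+1$ is the total degree of the visited vertices, minus $J_t-1$. It therefore counts the unvisited children of visited vertices. These are the $R(v_t)$ children to the right of the path to $v_t$, together with at most $\Delta$ children of $v_t$ itself. Thus
$$|S(J_t)-R(v_t)|\le\Delta.\tag{5}$$

**Step 3: conclusion.** Apply Lemma 3 with $\varepsilon=(\Delta\log n/s)^{1/2}$, which tends to $0$. Then $3\Delta\varepsilon^{-1}\log n=3\varepsilon s$, and $\mu\le\Delta\le\varepsilon s$ for large $n$. Together with (4) and (5), the lemma shows that, with probability tending to one,
$$\sup_{0\le t\le1}\big|\mu C(2nt)-S(J_t)\big|\le\varepsilon(\mu H+5s).\tag{6}$$

Choosing $t$ with $C(2nt)=H$ gives $(1-\varepsilon)\mu H\le\max S+5\varepsilon s$. So by (3), $\mu H/s$ is bounded in probability. This has two consequences.

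First, the right side of (6), divided by $s$, tends to $0$ in probability.

Second, $H/N=(2/s)(\mu H/s)\to0$ in probability, so $\sup_t|J_t/n-t|\to0$ in probability by (4). Since the limit in (3) is continuous, it follows that $\sup_t|S(J_t)-S(nt)|/s\to0$ in probability.

Therefore
$$\sup_{0\le t\le1}\Big|\frac\mu s\,C(2nt)-\frac{S(nt)}s\Big|\longrightarrow0\quad\text{in probability.}$$
As $\mu/s=s/(2N)\sim s/(2n)$, the theorem follows from (3). ∎

## 4. Conditioning on vertices and leaves

Now let $\Delta$ and $s^2$ refer to the random degrees of the tree $T_n$ in Theorem 1.

**Lemma 4.** *We have $\mathbb P(\Delta>n^{1/3})\to0$, and $s^2/n\to\sigma^2$ in probability.*

*Proof.* The tree has $m=n-k=(1-\alpha)n+O(1)$ vertices of positive degree.

Suppose first that $t_*>0$. The probability of a tree is proportional to the product of the weights $w_d$ over its positive degrees $d$. By (A), each tree corresponds under rotation to exactly $n$ sequences with $k$ zeros and sum $n-1$. Deleting the zeros maps the set of all such sequences $\binom nk$-to-one onto the sequences $(c_1,\dots,c_m)$ of positive integers with sum $n-1$. On the latter set, $\prod_i w_{c_i}$ is proportional to $\prod_i q_{t_*}(c_i)$.

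Hence the positive degrees of $T_n$, as a multiset, are distributed as independent variables $\eta_1,\dots,\eta_m$ with law $q_{t_*}$, conditioned on
$$E=\{\eta_1+\dots+\eta_m=n-1\}.$$
Since $t_*<\rho$, all moments of $\eta_1$ are finite. Also $m\,\mathbb E\eta_1=m/(1-\alpha)=n+O(1)$, and $\mathbb P(E)>0$ by assumption. So (D) gives $\mathbb P(E)\ge c/\sqrt n$.

The equation defining $t_*$ says that $\theta(t_*)-w_0=(1-\alpha)t_*\theta'(t_*)$. Therefore
$$\frac mn\,\mathbb E[\eta_1(\eta_1-1)]\longrightarrow(1-\alpha)\frac{t_*^2\theta''(t_*)}{\theta(t_*)-w_0}=\sigma^2.$$
Before conditioning, Chebyshev's and Markov's inequalities give, for each $\delta>0$,
$$\mathbb P\Big(\Big|\frac1n\sum_{i}\eta_i(\eta_i-1)-\sigma^2\Big|>\delta\Big)=O(1/n),\qquad
\mathbb P\big(\max_i\eta_i>n^{1/3}\big)\le\frac{m\,\mathbb E\eta_1^6}{n^2}=O(1/n).$$
Dividing by $\mathbb P(E)$ shows that both conditional probabilities are $O(n^{-1/2})$.

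If $t_*=0$, then $b=1/(1-\alpha)$. The positive degrees are all at least $b$, and their total excess over $b$ is $n-1-bm=O(1)$. So, deterministically, $\Delta=O(1)$ and $s^2=b(b-1)m+O(1)=\sigma^2n+O(1)$. ∎

### Proof of Theorem 1

By Lemma 4, there are $\delta_n\to0$ such that, with probability tending to one, the multiset of degrees of $T_n$ satisfies
$$\Delta\le n^{1/3},\qquad |s^2/n-\sigma^2|\le\delta_n.$$
Let $G_n$ be the finite set of possible multisets satisfying these bounds.

Given its multiset of degrees, $T_n$ is uniform. So by Theorem 2, (1) holds conditionally along every choice of one multiset from each $G_n$. For a bounded continuous functional $F$ on $C[0,1]$, choosing the worst multiset for each $n$ shows that
$$\mathbb E\big[F\big(C(2n\,\cdot)/\sqrt n\big)\,\big|\,\text{degrees}\big]\longrightarrow\mathbb E\,F(2\mathbf e/\sigma)$$
uniformly on $G_n$. Averaging proves (1). The Gromov–Hausdorff convergence follows from (1) and (E). ∎

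## 5. Two remarks

**The other limit theorems of [11].** Taking the maximum in (1) gives the limit law of the height. For the degree frequencies, let $t_*>0$ and $j\ge1$. Before conditioning, the number of $\eta_i$ equal to $j$ is binomial. Its probability of deviating from its mean by $\delta n$ is exponentially small, and remains so after division by $\mathbb P(E)$. By the Borel–Cantelli lemma, the proportion of vertices of degree $j$ tends almost surely to $(1-\alpha)q_{t_*}(j)$. This is [11, Theorem 1.4].

**Fewer leaves.** Theorem 2 also reaches cases with $k=o(n)$, a regime raised as a question in [11, §3]. For example, if $w$ is supported on $\{0,1,2\}$, then $\Delta\le2$ and $s^2=2(k-1)$. Hence $n^{-1}\sqrt{k/2}\;C(2n\,\cdot)\Rightarrow\mathbf e$ whenever $k/\log^2n\to\infty$.
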